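\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Sharp ergodic theorems for lattice actions]{Sharp ergodic theorems for lattice actions\\ on homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice in a linear Lie group $G$, and let $H$ be an algebraic subgroup of exponential volume growth whose noncompact simple factors have a spectral gap on $G/\Gamma$. We determine, up to exponentially small terms, the order of the error in the $L^p$ mean ergodic theorem for $\Gamma$ acting on $H\backslash G$. It is the ratio between the volumes of balls in the amenable radical of $H$ and in $H$ itself. This gives a necessary and sufficient condition for the exponential ergodic theorems that Gorodnik and Nevo proved for semisimple $H$. Under this condition pointwise convergence extends to $L\log L$, but it can fail in $L^1$. For semisimple $G$, and without any condition on the radical of $H$, we prove pointwise convergence under a Dini condition on the function, and show that this condition cannot be weakened.
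\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Lattice orbits and duality}
A lattice $\Gamma$ in a Lie group $G$ usually preserves no finite measure on a homogeneous space $X=H\backslash G$. The sums of $\phi(x\gamma)$ over large balls in $\Gamma$ may nevertheless obey ergodic theorems, once they are divided by the volume of the corresponding ball in $H$. This comes from the duality between the action of $\Gamma$ on $H\backslash G$ and that of $H$ on $G/\Gamma$.

Gorodnik and Nevo \cite{GN} made this duality quantitative. For algebraic subgroups $H$ of exponential volume growth, and in the presence of a strong spectral gap, they proved results of three different strengths.
\begin{enumerate}
\item If $G$ is semisimple, pointwise convergence holds for bounded nonnegative functions in a Sobolev space of sufficiently high order. A rate is obtained for subanalytic functions, with an exponent depending on the function and the point \cite[Th.~1.2]{GN}.
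\item If $H$ is semisimple, or is unimodular and non-amenably embedded in a semisimple $G$, pointwise convergence holds in $L^p$ for $p>1$. The rate is again confined to subanalytic functions \cite[Th.~1.3]{GN}.
\item If $H$ is semisimple, and the balls are defined by a norm and have purely exponential growth, there is a uniform exponential rate in $L^p$ for $1<p<\infty$ \cite[Th.~1.4]{GN}.
\end{enumerate}
We answer three questions left by these results. For which $H$ does the strongest conclusion hold? Can $p=1$ be allowed? How much regularity is needed for a general $H$?

\subsection{Statement of the main results}
Throughout, $G\subset\SL_d(\RR)$ is a connected closed subgroup and $\Gamma$ is a lattice in $G$. The subgroup $H\subsetneq G$ is almost algebraic, that is, of finite index in the real points of its Zariski closure. Let $P$ be a Lipschitz function on $\Mat_d(\RR)$ which is positive away from $0$ and positively homogeneous of degree one. Thus $P$ may be any norm, or the appropriate root of any positive homogeneous polynomial. For $S\subset G$ put
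$$S_t=\{g\in S:\ \log P(g)\le t\}.$$

A left Haar measure $\rho$ on $H$ satisfies $\rho(H_t)\asymp V(t):=e^{at}t^b$ for some $a\ge0$ and $b\in\ZZ_{\ge0}$ \cite[Th.~8.1]{GN}. \emph{We always assume that $a>0$.} The remaining case is the subject of \cite[Th.~1.1]{GN}. The normalized sampling operators are
$$\lambda_t\phi(x)=\frac1{V(t)}\sum_{\gamma\in\Gamma_t}\phi(x\gamma),\qquad x\in X=H\backslash G.$$

Fix a measure $\xi$ on $X$ with smooth positive density. For a compact domain $D\subset X$, we write $L^p(D)$ for the $L^p$-functions supported in $D$. We view $\lambda_t$ as an operator on $L^p(D)$ by restricting $\lambda_t\phi$ to $D$. Let $m$ be the Haar measure on $G$ giving $G/\Gamma$ volume one. We shall construct continuous functions $\Theta_0>0,\Theta_1,\dots,\Theta_b$ on $X\times X$ such that
$$\cM_t\phi(x):=\sum_{i=0}^b t^{-i}\int_X\Theta_i(x,x')\phi(x')\,d\xi(x')$$
satisfies, for some $\delta>0$ and all $D$, $x\in D$, $\phi\in L^1(D)$ and $t\ge1$,
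\begin{equation}\label{eq:main-term}
\frac1{V(t)}\int_{G_t}\phi(xg)\,dm(g)=\cM_t\phi(x)+O_D\big(e^{-\delta t}\|\phi\|_1\big).
\end{equation}
The measures $\nu_x=\Theta_0(x,\cdot)\xi$ are the limiting distributions of \cite{GW,GN}. We have $\cM_t\phi(x)\to\int\phi\,d\nu_x$, with equality for all $t$ when $b=0$. Our subject is the error
$$\cE_t=\lambda_t-\cM_t .$$

We use one spectral hypothesis.
\begin{enumerate}
\item[(SG)] No noncompact simple factor of a Levi subgroup of $H$ has almost invariant vectors in $L^2_0(G/\Gamma)$.
\end{enumerate}
It is implied by the hypotheses of each of the three results quoted above.

\subsection{The rate of convergence in Lebesgue spaces}
Let $R$ be the amenable radical of $H$, namely its largest connected normal amenable subgroup. Let $\vol$ be a left Haar measure on $R$, and put
$$r(t)=\frac{\vol(R_t)}{V(t)}.$$
In the language of \cite{GN}, the group $H$ is non-amenably embedded exactly when $r(t)$ decays exponentially.

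\begin{thm}\label{th:rate}
Either $r(t)$ decays exponentially, or $r(t)\asymp t^{-k}$ for an integer $0\le k\le b$. Assume {\rm (SG)}, and let $1<p<\infty$. Then there is $\delta>0$ such that the following hold for every compact domain $D$.
\begin{enumerate}
\item[(i)] {\rm Order of the error in the mean ergodic theorem.} For all large $t$,
$$r(t)\ \ll\ \|\cE_t\|_{L^p(D)\to L^p(D)}\ \ll\ r(t)+e^{-\delta t}.$$
The lower bound persists if $\cM_t$ is replaced by any operator with bounded kernel.
\item[(ii)] {\rm Exponential maximal and pointwise theorem.} If $r(t)$ decays exponentially, then
$$\Big\|\sup_{t\ge1}e^{\delta t}|\cE_t\phi|\Big\|_{L^p(D)}\ll\|\phi\|_{L^p(D)}.$$
\item[(iii)] {\rm Polynomial maximal and pointwise theorem.} If $r(t)\asymp t^{-k}$ with $k\ge1$, then for every $\beta<k-1/p$,
$$\Big\|\sup_{t\ge1}t^{\beta}|\cE_t\phi|\Big\|_{L^p(D)}\ll\|\phi\|_{L^p(D)}.$$
\end{enumerate}
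\end{thm}

Thus, under (SG), the error is exponentially small in operator norm \emph{if and only if} $H$ is non-amenably embedded. Neither $G$ nor $H$ need be semisimple, $H$ need not be unimodular, and $P$ need not be a norm. In every other case the norm of the error has exact order $t^{-k}$.

For instance, take a lattice in $\SL_d(\RR)$, $d\ge3$, with the Euclidean norm. For its action on projective space, the exponential rate obtained in \cite{GN} for subanalytic functions holds for all functions in $L^p$, $p>1$. For its action on the space of hyperplanes, the norm of $\cE_t$ does not tend to zero. The intermediate regime (iii) also occurs. These examples are computed in \S\ref{sec:ex}.

\subsection{The endpoint $p=1$}

\begin{thm}\label{th:endpoint}
Assume {\rm (SG)}, and that $r(t)$ decays exponentially. Let $\phi\in L^1(D)$.
\begin{enumerate}
\item[(i)] {\rm Pointwise theorem in $L\log L$.} If $\int|\phi|\log(2+|\phi|)\,d\xi<\infty$, then $\sup_{t\ge1}|\lambda_t\phi|$ is integrable on $D$, and $\lambda_t\phi(x)\to\int\phi\,d\nu_x$ for almost every $x$.
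\item[(ii)] {\rm Convergence in density in $L^1$.} For almost every $x$,
$$\lim_{T\to\infty}\frac1T\int_1^T\Big|\lambda_t\phi(x)-\int\phi\,d\nu_x\Big|\,dt=0.$$
\end{enumerate}
\end{thm}

Part (ii) gives convergence outside a set of radii of density zero. This exceptional set cannot be removed, even under the hypotheses of \cite[Th.~1.3]{GN}.

\begin{thm}\label{th:L1}
Let $\Gamma$ be any lattice in $G=\SL_5(\RR)$, and let $P$ be the Euclidean norm. There is an algebraic subgroup $H\simeq\SL_2(\RR)\times\RR^2$ satisfying {\rm (SG)}, with $V(t)=e^{4t}$ and $r(t)\asymp e^{-2t}$, which has the following property. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\Phi(u)=o(u\log\log u)$ as $u\to\infty$. Then there is a compactly supported integrable $\phi\ge0$ with $\int\Phi(\phi)\,d\xi<\infty$ and
$$\limsup_{t\to\infty}\lambda_t\phi(x)=\infty\quad\text{for almost every }x\in X.$$
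\end{thm}

\subsection{General stabilizers and optimal regularity}
When $r(t)\asymp1$, a rate of convergence has to come from regularity of the function. We measure it by the modulus of continuity
$$\omega_p(\phi,\eps)=\sup\big\{\|\phi(\cdot\,g)-\phi\|_{L^p(X,\xi)}:\ g\in G,\ \|g-1\|\le\eps\big\}.$$

\begin{thm}\label{th:dini}
Assume that $G$ is semisimple, and that none of its noncompact simple factors has almost invariant vectors in $L^2_0(G/\Gamma)$. Let $1\le p<\infty$. Then there is $\delta>0$ such that the following hold for every $D$ and every $\phi\in L^p(D)$.
\begin{enumerate}
\item[(i)] {\rm Quantitative mean ergodic theorem.} For $t\ge1$,
$$\|\cE_t\phi\|_{L^p(D)}\ll\omega_p(\phi,e^{-\delta t})+e^{-\delta t}\|\phi\|_p.$$
\item[(ii)] {\rm Maximal inequality and pointwise theorem.} We have
$$\Big\|\sup_{t\ge1}|\lambda_t\phi|\Big\|^p_{L^p(D)}\ll\|\phi\|_p^p+\int_0^1\omega_p(\phi,\eps)^p\,\frac{d\eps}\eps .$$
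If the integral is finite, then $\lambda_t\phi(x)\to\int\phi\,d\nu_x$ for almost every $x$.
\item[(iii)] {\rm Quantitative pointwise theorem.} If $\omega_p(\phi,\eps)=O(\eps^s)$ with $0<s\le1$, then $\cE_t\phi(x)=O_{x,\phi}(e^{-s\delta t})$ for almost every $x$.
\end{enumerate}
\end{thm}

Part (iii) covers Sobolev functions of any positive order and indicator functions of Lipschitz domains. The Dini condition in (ii) is best possible.

\begin{thm}\label{th:dini-sharp}
Let $\SL_2(\ZZ)$ act on $X=\mathbb P^1(\RR)$, and let $P$ be the Euclidean norm. Let $w$ be a nondecreasing function on $(0,1]$ with $w(0+)=0$, $w(\eps)\ge\sqrt\eps$ and $\int_0^1w(\eps)\,d\eps/\eps=\infty$. Then there is an open set $A\subset X$ such that $\omega_p(1_A,\eps)^p\ll w(\eps)$ for $1\le p<\infty$, and $\lambda_t1_A(x)$ diverges for almost every $x$.
\end{thm}

We do not determine the best exponent $\delta$ in the exponential regime. Nor do we determine the exact Orlicz class for Theorem \ref{th:endpoint}(i), which our results place between $L\log\log L$ and $L\log L$.

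\subsection{Comments on earlier work and on the proofs}
\begin{itemize}
\item The limiting distributions go back to Ledrappier \cite{Le}, and in general to Gorodnik and Weiss \cite{GW}. Rates for individual orbits and H\"older functions are known in special cases; see for example \cite{MW,LS}. Rates of approximation by lattice orbits are studied in \cite{GGN}. Our duality argument builds on \cite{GN}. The main change is that the edge of the ball is smoothed separately for each $h\in H$, at a scale depending on the distance from $h$ to $R$. This is why no power of $r(t)$ is lost in the polynomial regime.
\item Volume asymptotics are derived from resolution of singularities in \cite{BO,CT,GN}. We need them uniformly for the family of balls $H\cap uG_tv^{-1}$. For semisimple $H$ and norms, see \cite{GW,Ma}. The general case is raised at the end of \cite[\S10]{GN}. We settle it in Proposition \ref{p:volume} by using one resolution for the whole family, followed by a Tauberian argument as in \cite{CT}.
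\item Our estimate for matrix coefficients modulo $R$ uses Howe's method for semidirect products (see \cite{HT,Wa}), together with the passage to $\pi\otimes\bar\pi$ familiar from Howe and Moore \cite{HM}.
\item Tao \cite{Ta} and Bowen and Burton \cite{BB} constructed probability preserving actions of a free group and of $\mathrm{PSL}_2(\RR)$ for which the $L^1$ theorem fails. The cause in Theorem \ref{th:L1} is different: the balls in $R$ are neighbourhoods of arcs of a parabola. For Euclidean averages along a parabola, Seeger, Tao and Wright \cite{STW} proved an $L\log\log L$ estimate. Weak type $(1,1)$ was recently disproved for the Hilbert transform along the parabola \cite{Par}, and for lacunary spherical means by Lai and Liu \cite{LL}. Like \cite{LL}, we use a density whose projections have small support and controlled $L^2$-norm, and we claim no novelty for this Euclidean mechanism. Our density is a Perron tree in binary form, as in \cite{Ke}.
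\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:not} fixes notation. Section \ref{sec:dual} contains the duality arguments, under hypotheses on volumes and on matrix coefficients that are verified in Sections \ref{sec:vol} and \ref{sec:decay}. Section \ref{sec:proofs} proves Theorems \ref{th:rate}, \ref{th:endpoint} and \ref{th:dini}. Section \ref{sec:examples} contains examples and the proofs of Theorems \ref{th:L1} and \ref{th:dini-sharp}.

\section{Basic notation}\label{sec:not}

Let $\mu$ be the invariant probability measure on $Y=G/\Gamma$, and let $\mathsf p:G\to X$ be the projection. Put $\pi(g)F(y)=F(g^{-1}y)$ and $\pi_0(g)F=\pi(g)F-\int F\,d\mu$. For a vector $v$ in a unitary representation, $\|v\|_{\mathfrak h,l}$ denotes the Sobolev norm of order $l$ formed with derivatives from the Lie algebra $\mathfrak h$. The unnormalized operators are
$$\Lambda_t\phi(x)=\sum_{\gamma\in\Gamma_t}\phi(x\gamma),\qquad \Lambda^G_t\phi(x)=\int_{G_t}\phi(xg)\,dm(g).$$
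Implied constants, and constants called $c$ or $C$, may depend on $p$ and on the compact sets in use, and may change from line to line. The exponents $\delta,\eta,\theta,l$ never depend on compact sets.

Since $P$ is Lipschitz and comparable with the Euclidean norm $\|\cdot\|$, for $u,v$ in a compact subset of $\GL_d(\RR)$ we have, uniformly in $h\in G$,
\begin{equation}\label{eq:lip}
\log P(u^{-1}hv)=\log P(h)+O(1),\quad\text{and this function is Lipschitz in }(u,v).
\end{equation}

We measure the distance from $h\in H$ to $R$ by
$$\tau(h)=\max\big(1,\|\Ad_{\mathfrak h/\mathfrak r}(h)\|\big),\qquad\text{and put}\qquad W_\eta(t)=\int_{H_t}\tau(h)^{-\eta}\,d\rho(h).$$
The group $H/R$ has finitely many components, and its identity component is semisimple with finite centre. Hence $\tau$ is a proper function on $H/R$.

Given $D$, choose $\chi\in C_c^\infty(G)$, $\chi\ge0$, with
\begin{equation}\label{eq:chi}
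\int_H\chi(h^{-1}g)\,d\rho(h)=1\quad\text{whenever }Hg\in D .
\end{equation}
Such a function is obtained by dividing a bump function by its $H$-average over a neighbourhood of $D$. It can be taken positive on any given compact subset of $\mathsf p^{-1}(D)$. Put $\Omega=\supp\chi$. The measure $\mathsf p_*(\chi m)$ has a smooth density, positive on $D$. Changing norms by bounded factors, we may assume that it equals $\xi$ on $D$. For $x\in D$, let $m_x$ be the conditional probability measure of $\chi m$ on the coset $x$. It depends continuously on $x$.

For a bounded function $e$ on $\Omega$, define
$$S_e\phi(g\Gamma)=\sum_{v\in g\Gamma}e(v)\chi(v)\phi(Hv),\qquad S_e'F(x)=\int e(u)F(u\Gamma)\,dm_x(u).$$
The operators $S_e:L^p(D)\to L^p(Y)$ and $S'_e:L^p(Y)\to L^p(D)$ are transposes of each other. They have norm $O(\|e\|_\infty)$ for $1\le p\le\infty$, because the sum has boundedly many nonzero terms. Moreover,
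\begin{equation}\label{eq:sob}
\|S_e\phi\|_{\mathfrak h,l}\ll\|e\|_{C^l}\|\phi\|_{2},\qquad \|S_e\phi\|_{\mathfrak g,l}\ll\|e\|_{C^l}\|\phi\|_{C^l}.
\end{equation}
The first bound needs no regularity of $\phi$, since $\phi(Hv)$ is invariant under left translation by $H$.

\section{Quantitative duality}\label{sec:dual}

\subsection{Regularity and decay conditions}
We use the following property, which always holds by Lemma \ref{l:shell}.
\begin{enumerate}
\item[(V)] Let $\eps(h)=\eps_0\tau(h)^{-\eta}$, where $\eps_0\in(0,1]$ and $\eta\in[0,1]$. For large $t$, uniformly in $\eps_0$ and in $u,v\in\Omega$,
$$\rho\{h\in H:\ |\log P(u^{-1}hv)-t|\le2\eps(h)\}\ll\eps_0W_\eta(t+c).$$
\end{enumerate}
We also consider two decay conditions, each for some $\theta>0$ and $l\in\mathbb N$ and all $h\in H$:
\begin{enumerate}
\item[(D1)] $|\langle\pi_0(h)F_1,F_2\rangle|\ll\tau(h)^{-\theta}\|F_1\|_{\mathfrak h,l}\|F_2\|_{\mathfrak h,l}$;
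\item[(D2)] $|\langle\pi_0(h)F_1,F_2\rangle|\ll\|h\|^{-\theta}\|F_1\|_{\mathfrak g,l}\|F_2\|_{\mathfrak g,l}$.
\end{enumerate}

\begin{prop}\label{p:upper}
Put $\Delta_n\phi=\sup_{n\le t\le n+1}|\Lambda_t\phi-\Lambda_t^G\phi|$, and let $n$ be large.
\begin{enumerate}
\item[(i)] If {\rm (D1)} holds and $1<p<\infty$, then $\|\Delta_n\phi\|_{L^p(D)}\ll W_\eta(n+c)\|\phi\|_p$ for some $\eta>0$.
\item[(ii)] If {\rm (D2)} holds, then $\|\Delta_n\phi\|_{L^2(D)}\ll e^{(a-\delta)n}\|\phi\|_{C^l}$ for some $\delta>0$ and all smooth $\phi\ge0$ supported in $D$.
\end{enumerate}
\end{prop}

\subsection{Decomposition along the stabilizer}
For a bounded Borel function $k$ on $\Omega\times\Omega$, and for $h\in H$ and $x\in D$, set
\begin{align*}
T_h(k)\phi(x)&=\int\sum_{v\in h^{-1}u\Gamma}k(u,v)\chi(v)\phi(Hv)\,dm_x(u),\\
T(k)\phi(x)&=\int\!\!\int_G k(u,v)\chi(v)\phi(Hv)\,dm(v)\,dm_x(u).
\end{align*}
Both operators are positive when $k\ge0$. For product kernels,
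\begin{equation}\label{eq:product}
T_h(e\otimes e')=S'_e\pi(h)S_{e'},\qquad (T_h-T)(e\otimes e')=S'_e\pi_0(h)S_{e'}.
\end{equation}
Let $k_{h,t}(u,v)$ be the indicator function of the condition $\log P(u^{-1}hv)\le t$. Substituting $v=h^{-1}u\gamma$, respectively $v=h^{-1}ug$, and using \eqref{eq:chi}, we obtain the exact identities
\begin{equation}\label{eq:decomp}
\Lambda_t=\int_HT_h(k_{h,t})\,d\rho(h),\qquad \Lambda_t^G=\int_HT(k_{h,t})\,d\rho(h).
\end{equation}
By \eqref{eq:lip}, only $h\in H_{t+c}$ contribute. Bounding $k_{h,t}$ by $1$ gives
\begin{equation}\label{eq:trivial}
\|\Lambda_t\|_{L^p(D)\to L^p(D)}\ll V(t),\qquad 1\le p\le\infty,\quad t\ge1.
\end{equation}

Fix a cube in $\Mat_d(\RR)$ containing $\Omega$ in its interior, and let $e_j$, $j\in\ZZ^{d^2}$, be its Fourier exponentials.

\begin{lem}\label{l:smooth}
For $h\in H$, $s\in\RR$ and $\eps\in(0,1]$ there is a kernel $k^\eps_{h,s}$, measurable in its parameters, such that on $\Omega\times\Omega$
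$$k_{h,s}\le k^\eps_{h,s}\le k_{h,s+\eps},\qquad k^\eps_{h,s}=\sum_{j,j'}c_{jj'}(h,s,\eps)\,e_j\otimes e_{j'}.$$
For every $N$, we have $|c_{jj'}|\ll_N\eps^{-N}(1+|j|+|j'|)^{-N}$ uniformly in $h$ and $s$.
\end{lem}

\begin{proof}
Restrict $k_{h,s+\eps/2}$ to a fixed small neighbourhood of $\Omega\times\Omega$ in $\GL_d(\RR)^2$. Convolve it in $\Mat_d(\RR)^2$ with a smooth probability density of radius $c\eps$. For small $c$, the inequalities follow from \eqref{eq:lip}. The resulting function has $C^N$-norm $O(\eps^{-N})$, which gives the bound on its Fourier coefficients.
\end{proof}

\subsection{The comparison argument}
\begin{proof}[Proof of Proposition \ref{p:upper}]
We may assume $\phi\ge0$. Let $\eps=\eps(h)$ be as in (V), and put
$$A_{h,s}=(T_h-T)(k^{\eps}_{h,s}),\qquad s\in\eps\ZZ\cap[n-2,n+2].$$
There are $O(1/\eps)$ such $s$, and $A_{h,s}=0$ unless $h\in H_{n+c}$. For $t\in[n,n+1]$, the points $s_\pm=\eps\lfloor t/\eps\rfloor\pm\eps$ satisfy
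$$k_{h,t-2\eps}\le k^\eps_{h,s_-}\le k_{h,t}\le k^\eps_{h,s_+}\le k_{h,t+2\eps}.$$
By (V), the function $\int_HT(k_{h,t+2\eps}-k_{h,t-2\eps})\phi\,d\rho(h)$ is bounded on $D$ by $Q=C\eps_0W_\eta(n+c)\|\phi\|_1$. Positivity and \eqref{eq:decomp} therefore give
\begin{equation}\label{eq:sandwich}
\int_HA_{h,s_-}\phi\,d\rho(h)-Q\ \le\ \Lambda_t\phi-\Lambda^G_t\phi\ \le\ \int_HA_{h,s_+}\phi\,d\rho(h)+Q .
\end{equation}
Put $N=2l+2d^2+1$.

(i) By (D1) and \eqref{eq:sob}, the operator $S'_e\pi_0(h)S_{e'}$ has norm $O(\tau(h)^{-\theta}\|e\|_{C^l}\|e'\|_{C^l})$ on $L^2(D)$. Interpolation with the trivial bounds on $L^1$ and $L^\infty$ gives the same estimate on $L^p(D)$, with some $\theta_p\in(0,1]$ in place of $\theta$. By \eqref{eq:product} and Lemma \ref{l:smooth},
$$\|A_{h,s}\phi\|_p\ll\eps^{-N}\tau(h)^{-\theta_p}\|\phi\|_p .$$
Take $\eps_0=1$ and $\eta=\theta_p/(N+2)$. Then $\sum_s\|A_{h,s}\phi\|_p\ll\tau(h)^{-\eta}\|\phi\|_p$. By \eqref{eq:sandwich},
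$$\Delta_n\phi\le Q+\int_{H_{n+c}}\sum_s|A_{h,s}\phi|\,d\rho(h),$$
and Minkowski's inequality proves (i).

(ii) We first argue as in \cite[\S9.2]{GN}. Let $\psi$ be a function on $H_t$ with $|\psi|\le1$. Expand the square below, use (D2), and split according to whether $h_1^{-1}h_2\in H_{t/2}$. This gives
\begin{align*}
\Big\|\int_{H_t}\psi(h)\pi_0(h)F\,d\rho(h)\Big\|_2^2
&\ll\|F\|^2_{\mathfrak g,l}\int_{H_t}\!\int_{H_t}\|h_1^{-1}h_2\|^{-\theta}\,d\rho(h_2)\,d\rho(h_1)\\
&\ll\|F\|^2_{\mathfrak g,l}\,V(t)\big(V(t/2)+e^{-\theta t/2}V(t)\big)\ll e^{2(a-\delta')t}\|F\|^2_{\mathfrak g,l}
\end{align*}
for some $\delta'>0$. Now take $\eta=0$, so that $\eps=\eps_0$ and $s_\pm$ do not depend on $h$. Apply the last bound to each term of the Fourier series in Lemma \ref{l:smooth}, using \eqref{eq:sob}, and sum over $s$. By \eqref{eq:sandwich},
$$\|\Delta_n\phi\|_2\ll\big(\eps_0^{-N-1}e^{(a-\delta')n}+\eps_0V(n)\big)\|\phi\|_{C^l}.$$
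The choice $\eps_0=e^{-\delta'n/(N+2)}$ proves (ii).
\end{proof}

\subsection{Duality in the opposite direction}
For lower bounds, we transfer functions from $Y$ to $X$.

\begin{lem}\label{l:transfer}
Let $\Omega_0\subset\mathsf p^{-1}(D)$ be compact, and let $B$ be its image in $Y$. To each Borel function $F\ge0$ on $Y$ one can associate $F^\flat\ge0$, supported in $D$, so that:
\begin{enumerate}
\item[(i)] $\int_D\Phi(F^\flat)\,d\xi\ll\int_Y\Phi(F)\,d\mu$ for every convex $\Phi\ge0$;
\item[(ii)] $\Lambda_{t+c}F^\flat(Hu)\gg\int_{H_t}(1_BF)(h^{-1}u\Gamma)\,d\rho(h)$ for all $u\in\Omega_0$ and all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\chi$ positive on $\Omega_0$, and put
$$F^\flat(Hg)=\int_H\chi(h^{-1}g)F(h^{-1}g\Gamma)\,d\rho(h),\qquad Hg\in D.$$
By left invariance of $m$,
$$\int_DF^\flat\,d\xi\le\int_G\chi(g)F(g\Gamma)\int_H\chi(hg)\,d\rho(h)\,dm(g)\ll\int_YF\,d\mu .$$
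Now (i) follows from \eqref{eq:chi} and Jensen's inequality. For (ii), write
$$\Lambda_{t+c}F^\flat(Hu)=\int_HF(h^{-1}u\Gamma)\sum_{\gamma\in\Gamma_{t+c}:\ Hu\gamma\in D}\chi(h^{-1}u\gamma)\,d\rho(h).$$
If $h\in H_t$ and $h^{-1}u\Gamma\in B$, then $h^{-1}u\gamma\in\Omega_0$ for some $\gamma\in\Gamma$. This $\gamma$ satisfies $Hu\gamma\in D$, and it lies in $\Gamma_{t+c}$ by \eqref{eq:lip}. So the inner sum is at least $\min_{\Omega_0}\chi$.
\end{proof}

\begin{prop}\label{p:lower}
Let $1<p<\infty$. For every $t$ and every operator $\mathcal K$ with bounded kernel on $D\times D$,
$$\|\Lambda_{t+c}-\mathcal K\|_{L^p(D)\to L^p(D)}\gg\vol(R_t),$$
with constants independent of $t$ and $\mathcal K$.
\end{prop}

\begin{proof}
We test the operator on functions of very small support that are almost invariant under $R_t$.

Let $Y_D$ be the image of $\mathsf p^{-1}(D)$ in $Y$. It is $H$-invariant and has positive measure. Choose a compact set $\Omega_1\subset\mathsf p^{-1}(D)$ whose image $B_1$ satisfies $\mu(Y_D\setminus B_1)\le8^{-p}\mu(Y_D)$. Let $O$ be a compact symmetric neighbourhood of the identity in $H$. We shall use Lemma \ref{l:transfer} with $\Omega_0=O\Omega_1$ and $B=OB_1$.

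Fix $t$ and $\eps>0$. Since $R$ is amenable, it carries a compactly supported probability density $\vartheta$ which changes by at most $4^{-p}$ in $L^1(R)$ under left translation by any $o^{-1}so$, with $o\in O$ and $s\in R_t$. For a Borel set $A\subset Y_D$ put
$$f=\pi(1_O)\pi(\vartheta)1_A,\qquad f_1=\pi(1_{O^2})\pi(\vartheta)1_A,$$
where $\pi(1_O)=\int_O\pi(h)\,d\rho(h)$, and similarly for $O^2$ and $\vartheta$. Then
\begin{equation}\label{eq:folner}
\|\pi(s)f-f\|_1\le4^{-p}\|f\|_1\quad(s\in R_t),\qquad \pi(o)f_1\ge f\quad(o\in O),\qquad\|f_1\|_1\ll\|f\|_1.
\end{equation}

Since $\dim H<\dim G$, compact pieces of $H$-orbits have measure zero. We can therefore partition $Y_D$ into countably many sets $A$ for which $\mu\{f_1\ne0\}\le\eps$. The corresponding functions $f$ add up to $\rho(O)1_{Y_D}$. Hence one of them is nonzero and satisfies $\int_{Y\setminus B_1}f\le8^{-p}\|f\|_1$. Fix this $A$, and put $F=f^{1/p}$ and $F_1=f_1^{1/p}$.

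The inequality $|\alpha^{1/p}-\beta^{1/p}|^p\le|\alpha-\beta|$ and \eqref{eq:folner} give, for $s\in R_t$,
$$\|1_{B_1}\pi(s)(1_{B_1}F)-F\|_p\le\big(\tfrac18+\tfrac14+\tfrac18\big)\|F\|_p .$$
Consequently
\begin{equation}\label{eq:Rlower}
\Big\|\int_{R_t}\pi(s)(1_{B_1}F)\,ds\Big\|_{L^p(B_1)}\ge\tfrac12\vol(R_t)\|F\|_p.
\end{equation}
For any $\Psi\ge0$ on $H$, left invariance gives
$$\int_O\int_R\Psi(so)\,ds\,d\rho(o)=\int_H\Psi(h)\vol(R\cap hO)\,d\rho(h)\le\vol(R\cap O^2)\int_H\Psi\,d\rho.$$
Also $R_tO\subset H_{t+c}$, and $\pi(o)(1_BF_1)\ge1_{B_1}F$ for $o\in O$. It follows that, pointwise,
$$\int_{H_{t+c}}\pi(h)(1_BF_1)\,d\rho(h)\gg\int_{R_t}\pi(s)(1_{B_1}F)\,ds .$$
By \eqref{eq:Rlower}, Lemma \ref{l:transfer} and H\"older's inequality, the function $\phi=F_1^\flat$ satisfies
$$\|\Lambda_{t+c}\phi\|_{L^p(D)}\gg\vol(R_t)\|F\|_p,\qquad\|\phi\|_p\ll\|F\|_p,\qquad\|\phi\|_1\ll\eps^{1-1/p}\|F\|_p .$$
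Since $\|\mathcal K\phi\|_p\ll_{\mathcal K}\|\phi\|_1$, the proposition follows on letting $\eps\to0$.
\end{proof}

\section{Volume estimates}\label{sec:vol}

\subsection{Coordinates at infinity}
Let $\mathbf H$ be the Zariski closure of $H$, and let $n=\dim H$. Embed $\mathbf H$ in a product of projective spaces by $h\mapsto([1:h],[1:\Ad_{\mathfrak h/\mathfrak r}h])$. Apply Hironaka's theorem \cite{Hi} over $\RR$ to the closure of the image. We obtain a smooth projective compactification of $\mathbf H$ to which both maps extend, and whose boundary is a divisor with simple normal crossings.

Cover its real points by finitely many cubes $y\in(-1,1)^n$, with coordinates analytic near the closed cube, in which the boundary is $\{y_1\cdots y_q=0\}$. Each orthant in $y_1,\dots,y_q$ is contained in $H$ or disjoint from it. We keep the former, assume that $y_1,\dots,y_q>0$ there, and call them \emph{charts}.

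Since $\mathbf H$ is closed in $\Mat_d$, the homogenizing coordinate of $[1:h]$ vanishes exactly on the boundary. So it is a unit times $\prod_{i\le q}y_i^{\alpha_i}$, with all $\alpha_i\ge1$. The homogenizing coordinate of the second map, and the invariant volume form, have no zeros or poles off the boundary. They too are units times monomials. Put
$$y_i=e^{-z_i/\alpha_i}\quad(i\le q),\qquad |z|=z_1+\dots+z_q,\qquad y'=(y_{q+1},\dots,y_n).$$
In each chart we then have
\begin{equation}\label{eq:chart}
h=e^{|z|}\,\hat h(y),\qquad d\rho=e^{\sum a_iz_i}J(y)\,dz\,dy',\qquad\tau(h)\asymp e^{\sum\gamma_iz_i}.
\end{equation}
Here $a_i\in\RR$ and $\gamma_i\ge0$. The matrix function $\hat h$ and the function $J>0$ are analytic and nowhere zero on the closed cube. By homogeneity of $P$,
\begin{equation}\label{eq:phase}
\log P(u^{-1}hv)=|z|+\varphi_{u,v}(y),\qquad\varphi_{u,v}(y)=\log P(u^{-1}\hat h(y)v).
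\end{equation}
The functions $\varphi_{u,v}$ are bounded and Lipschitz in $y$, uniformly for $u,v$ in a compact set. The charts do not depend on $u$ and $v$.

We shall use an elementary estimate. If $c_1,\dots,c_q\le a$, and exactly $k$ of them equal $a$, then for large $t$
\begin{equation}\label{eq:simplex}
\int_{z\ge0,\ |z|\le t}e^{\sum c_iz_i}\,dz\quad\text{is}\quad
\begin{cases}\asymp e^{at}t^{k-1}&\text{if }k\ge1,\\ O(e^{(a-\delta)t})\text{ for some }\delta>0&\text{if }k=0.\end{cases}
\end{equation}
For $k\ge1$, the order is unchanged if the variables with $c_i<a$ are restricted to $[0,1]$. Since $\rho(H_t)\asymp e^{at}t^b$, in each chart all $a_i\le a$, with equality for at most $b+1$ indices.

\subsection{Uniform volume asymptotics}
Put $H_t[u,v]=H\cap uG_tv^{-1}$.

\begin{prop}\label{p:volume}
There are $\delta>0$ and continuous functions $c_0>0,c_1,\dots,c_b$ on $G\times G$ such that, for $t\ge1$ and uniformly for $u,v$ in compact sets,
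$$\rho(H_t[u,v])=e^{at}\sum_{i=0}^bc_i(u,v)\,t^{b-i}+O(e^{(a-\delta)t}).$$
\end{prop}

\begin{proof}
Let $Z(s)=\int_HP(u^{-1}hv)^{-s}\,d\rho(h)$ for $\Re s>a$. Take a smooth partition of unity $\{\sigma\}$ subordinate to the cubes. Then $Z(s)$ is a finite sum of integrals
$$\int e^{\sum(a_i-s)z_i}\,\Psi_s(y)\,dz\,dy',\qquad\Psi_s=\sigma Je^{-s\varphi_{u,v}}.$$
Let $\partial^0_i$ denote the operation of setting $y_i=0$. Write $\Psi_s=\sum_{I\subset\{1,\dots,q\}}\Psi_{s,I}$, where
$$\Psi_{s,I}=\prod_{i\in I}(1-\partial_i^0)\prod_{i\le q,\ i\notin I}\partial^0_i\ \Psi_s .$$
This function does not depend on the $z_i$ with $i\notin I$. Suppose that $\Re s$ is bounded. Applying the Lipschitz bound in the smallest of the variables $y_i$, $i\in I$, we get
$$|\Psi_{s,I}|\ll(1+|s|)\,e^{-2\kappa\sum_{i\in I}z_i},$$
where $\kappa>0$ depends only on the charts. Decrease $\kappa$ so that $2\kappa<a$ and no $a_i$ lies in $[a-2\kappa,a)$.

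The term indexed by $I$ equals $\prod_{i\notin I}(s-a_i)^{-1}$ times a function holomorphic in $\Re s>a-2\kappa$. Thus $Z$ continues meromorphically to this half-plane. Its only pole is at $a$, and has order at most $b+1$. Moreover, $|Z(s)|\ll1+|s|$ when $a-\kappa\le\Re s\le a+1$ and $|s-a|\ge\kappa$. These bounds are uniform in $u,v$, and $Z(s)$ is continuous in $(u,v)$ by dominated convergence. Define continuous functions $c_i$ by
$$\operatorname{Res}_{s=a}\frac{Z(s)e^{st}}s=e^{at}\sum_{i=0}^bc_i(u,v)t^{b-i}=:\mathcal P(t).$$

Let $\mathcal V(t)=\rho(H_t[u,v])$, so that $\int_\RR\mathcal V(t)e^{-st}dt=Z(s)/s$. For $0<\eps\le1$, Laplace inversion gives
$$\mathcal V_\eps(t):=\eps^{-2}\int_0^\eps\!\!\int_0^\eps\mathcal V(t+t_1+t_2)\,dt_1dt_2=\frac1{2\pi i}\int_{\Re s=a+1}Z(s)\Big(\frac{e^{\eps s}-1}{\eps s}\Big)^2e^{st}\,\frac{ds}s .$$
Shifting the contour to $\Re s=a-\kappa$, we obtain
$$\mathcal V_\eps(t)=\mathcal P(t)+O\big(\eps V(t)+\eps^{-2}e^{(a-\kappa)t}\big).$$
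By monotonicity, $\mathcal V_\eps(t-2\eps)\le\mathcal V(t)\le\mathcal V_\eps(t)$. The choice $\eps=e^{-\kappa t/3}$ proves the formula with $\delta=\kappa/4$. Finally, $c_0>0$ because $\mathcal V(t)\ge\rho(H_{t-c})\gg V(t)$ for large $t$.
\end{proof}

Insert this in the second identity of \eqref{eq:decomp}. We obtain \eqref{eq:main-term} with
$$\Theta_i(x,x')=\iint c_i(u,v)\,dm_x(u)\,dm_{x'}(v),\qquad x,x'\in D.$$
By uniqueness of asymptotic expansions, the measures $\Theta_i(x,\cdot)\xi$ obtained from different choices of $D$ and $\chi$ agree. This defines $\cM_t$ on all of $X$.

\subsection{Shells and neighbourhoods of the radical}

\begin{lem}\label{l:shell}
Property {\rm (V)} holds.
\end{lem}

\begin{proof}
Divide each chart into cells by cutting the range of $z$ into unit cubes. On a cell, both $\eps(h)$ and the density of $\rho$ are constant up to bounded factors. Suppose that a cell meets the set in (V). Then $|z|=t+O(1)$ on the cell, so the cell lies in $H_{t+c}$. Also some coordinate satisfies $z_i\ge t/q-O(1)$ throughout the cell.

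As a function of this $z_i$, the term $\varphi_{u,v}$ in \eqref{eq:phase} has Lipschitz constant $O(e^{-z_i/\alpha_i})$. For large $t$ this is at most $1/2$. Hence the set in (V) meets each segment in the direction $z_i$ in length $O(\sup\eps)$, the supremum being over the cell. Its measure inside the cell is therefore $O(\int_{\rm cell}\eps\,d\rho)$. Summing over the cells proves the lemma.
\end{proof}

\begin{lem}\label{l:weighted}
Either $r(t)$ decays exponentially, or $r(t)\asymp t^{-k}$ for an integer $0\le k\le b$. For each $\eta>0$ there is $\delta>0$ such that, for every fixed $c$ and large $t$,
$$W_\eta(t+c)\ll\vol(R_t)+e^{(a-\delta)t}.$$
\end{lem}

\begin{proof}
The group $R$ is almost algebraic, so $\vol(R_t)\asymp e^{a't}t^{b'}$ for some $a'\ge0$ and $b'\in\ZZ_{\ge0}$. In particular, $\vol(R_{t+c})\asymp\vol(R_t)$. We have $\rho(S)=\int_{H/R}\vol(R\cap h^{-1}S)\,d(hR)$ for Borel sets $S\subset H$, and $\tau$ is proper on $H/R$. By \eqref{eq:lip}, for each fixed large $C$,
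\begin{equation}\label{eq:tube}
\rho\{h\in H_t:\ \tau(h)\le C\}\asymp\vol(R_t).
\end{equation}
Thus $\vol(R_t)\ll V(t)$, which gives the first assertion.

To bound $W_\eta$ in a chart, apply \eqref{eq:simplex} with $c_i=a_i-\eta\gamma_i$. Then $c_i=a$ exactly for $i$ in the set $I=\{i:\ a_i=a,\ \gamma_i=0\}$. If $I$ is empty, the chart contributes $O(e^{(a-\delta)t})$. Otherwise its contribution has the same order as that of the part where $z_i\le1$ for all $i\notin I$. On this part $\tau$ is bounded, so \eqref{eq:tube} applies.
\end{proof}

\section{Spectral estimates for algebraic subgroups}\label{sec:decay}

We show that a spectral gap for the simple factors forces matrix coefficients to decay uniformly along the cosets of $R$.

\begin{prop}\label{p:decay}
Let $\pi$ be a unitary representation of an almost algebraic group $H$ on a separable Hilbert space. Assume that no noncompact simple factor of a Levi subgroup has almost invariant vectors. Then there are $\theta>0$ and $l\in\mathbb N$ such that
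$$|\langle\pi(h)v,w\rangle|\ll\tau(h)^{-\theta}\|v\|_{\mathfrak h,l}\|w\|_{\mathfrak h,l},\qquad h\in H.$$
\end{prop}

Let $L$ be a connected noncompact simple linear Lie group, with maximal compact subgroup $K$. For a $K$-finite vector $v$, let $d_v$ be the dimension of the span of its $K$-orbit. We use the following classical theorem \cite{Co,Mo,CHH}; see also \cite[\S3]{KM}. If a unitary representation $\pi$ of $L$ has no almost invariant vectors, then for some $\theta>0$ and all $K$-finite $v,w$,
\begin{equation}\label{eq:classical}
|\langle\pi(\ell)v,w\rangle|\ll(d_vd_w)^{1/2}\|\ell\|^{-\theta}\|v\|\|w\|,\qquad\ell\in L .
\end{equation}

Suppose that $L$ acts on a simply connected nilpotent Lie group $U$. Let $U_0$ be the connected subgroup whose Lie algebra is generated by $[\mathfrak l,\mathfrak u]$. We have $\mathfrak u=\mathfrak u^L\oplus[\mathfrak l,\mathfrak u]$, and the first summand normalizes the second. So $U_0$ is normal in $L\ltimes U$, and the quotient is the direct product $L\times U/U_0$.

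\begin{lem}\label{l:relative}
There are $C,\theta>0$, depending only on $L\ltimes U$, with the following property. For every unitary representation $\pi$ of $L\ltimes U$ on a separable space without nonzero $U_0$-fixed vectors, and all $K$-finite $v,w$,
\begin{equation}\label{eq:relative}
|\langle\pi(\ell u)v,w\rangle|\le C(d_vd_w)^C\|\ell\|^{-\theta}\|v\|\|w\|,\qquad\ell\in L,\ u\in U.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $\dim U$, the case $U=\{1\}$ being vacuous. In a decomposition of $\pi$ as a direct integral of irreducible representations, almost every component has no $U_0$-fixed vectors, and $d_v,d_w$ do not increase. By the Cauchy--Schwarz inequality we may thus assume that $\pi$ is irreducible.

Let $Z$ be an irreducible $L$-submodule of the centre of $U$. If $\pi$ has a nonzero $Z$-fixed vector, it factors through $L\ltimes U/Z$, and induction applies. Assume that it has none.

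\emph{Case 1: $L$ acts trivially on $Z$.} Then $Z$ is central and acts by scalars, so $\pi\otimes\bar\pi$ factors through $L\ltimes U/Z$. We claim that $\pi\otimes\bar\pi$ has no nonzero $U_0$-fixed vector. Otherwise $\pi|_{U_0}$ has a finite-dimensional subrepresentation. Since $U_0$ is connected and nilpotent, it then has an eigenvector. The eigenspaces of $U_0$ are mutually orthogonal and are permuted by the connected group $L$, so each is preserved by $L$. The corresponding character is therefore $L$-invariant. Its differential vanishes on $[\mathfrak l,[\mathfrak l,\mathfrak u]]=[\mathfrak l,\mathfrak u]$, so the character is trivial. This contradicts the hypothesis on $\pi$, and proves the claim. Now apply the induction hypothesis to $v\otimes\bar v$ and $w\otimes\bar w$, and take square roots.

\emph{Case 2: $L$ acts nontrivially on $Z$.} Let $\mathsf E$ be the spectral measure of $\pi|_Z$. It lives on $Z^*\setminus\{0\}$, and $\pi(\ell u)\mathsf E(S)\pi(\ell u)^{-1}=\mathsf E(\ell S)$. By the Cartan decomposition $L=KA^+K$, we may assume that $\ell\in A^+$, and also that $\ell$ is large. Give $Z^*$ a $K$-invariant inner product for which $A$ is self-adjoint.

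The action of $L$ on $Z^*$ has determinant one and finite kernel. So two consecutive eigenvalues of $\ell$ have ratio $\eps^{-2}\gg\|\ell\|^{c}$, for a fixed $c>0$. Split $Z^*=W_+\oplus W_-$ at this gap, with the larger eigenvalues in $W_+$, and put
$$S_\pm=\{\zeta\ne0:\ \dist(\zeta,W_\pm)\le\eps|\zeta|\}.$$
Then $\ell$ maps the complement of $S_-$ into $S_+$. Therefore
\begin{equation}\label{eq:howe}
|\langle\pi(\ell u)v,w\rangle|\le\|\mathsf E(S_-)v\|\,\|w\|+\|v\|\,\|\mathsf E(S_+)w\|.
\end{equation}

There are only finitely many possibilities for $W_\pm$, as they are sums of weight spaces. Each is a proper subspace invariant under $AN^\pm$, where $L=AN^\pm K$ are the Iwasawa decompositions. Since $Z^*$ is irreducible, no nonzero $K$-orbit lies in $W_\pm$. Thus the functions $k\mapsto\dist(k\zeta,W_\pm)^2$, $|\zeta|=1$, form a compact set of nonzero elements in a finite-dimensional space of analytic functions on the connected group $K$. Their orders of vanishing are uniformly bounded. The standard sublevel set estimate shows that $\{k:\ k\zeta\in S_\pm\}$ has Haar measure $O(\eps^{c'})$ for some $c'>0$, uniformly in $\zeta\ne0$.

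Complete $v/\|v\|$ to an orthonormal basis $(v_j)$ of the span of its $K$-orbit. The measure $\sum_j\|\mathsf E(\cdot)v_j\|^2$ is $K$-invariant and has mass $d_v$. Hence $\|\mathsf E(S_-)v\|^2\ll d_v\eps^{c'}\|v\|^2$. The same argument applies to $w$, and \eqref{eq:howe} gives \eqref{eq:relative}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Translating $v$ by one of finitely many coset representatives, we may assume that $h\in H^0$. Write $H^0=M\ltimes U$, with $M$ reductive and $U$ unipotent. If $M$ has no noncompact simple factor, then $\tau$ is bounded and there is nothing to prove. Otherwise, let $L$ be the noncompact simple factor in which $h$ has the largest component. Then $h=m'\ell u$, where $m'$ commutes with $L$, $\ell\in L$, $u\in U$, and $\tau(h)\ll\|\ell\|^C$.

On the $U_0$-fixed vectors, the actions of $U$ and $L$ commute, so \eqref{eq:relative} follows there from \eqref{eq:classical}. On their orthogonal complement it follows from Lemma \ref{l:relative}. Replacing $w$ by $\pi(m')^{-1}w$ changes neither $d_w$ nor $\|w\|$. So \eqref{eq:relative} holds with $h$ in place of $\ell u$.

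Finally, expand general $v,w$ in $K$-isotypic components. The component $v_\sigma$ of type $\sigma$ has $d_{v_\sigma}\le(\dim\sigma)^2$, and $\sum_\sigma(\dim\sigma)^{2C}\|v_\sigma\|\ll\|v\|_{\mathfrak h,l}$ for large $l$.
\end{proof}

Applied to $L^2_0(Y)$, the proposition shows that (SG) implies (D1). Under the hypothesis of Theorem \ref{th:dini}, we may apply it to $G$ itself. On $G$ the norm $\|g\|$ is bounded by a constant times a power of the corresponding function $\tau$, so (D2) holds.

\section{Completion of the proofs of the ergodic theorems}\label{sec:proofs}

Put $\cE_n^*\phi=\sup_{n\le t\le n+1}|\cE_t\phi|$. All norms in this section are taken on $D$. By positivity and \eqref{eq:trivial},
\begin{equation}\label{eq:E-trivial}
\|\cE_n^*\phi\|_p\ll\|\phi\|_p,\qquad1\le p\le\infty,\quad n\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{th:rate}}
The alternative for $r(t)$ is part of Lemma \ref{l:weighted}. Combining Proposition \ref{p:upper}(i), Lemma \ref{l:weighted} and \eqref{eq:main-term}, and using \eqref{eq:E-trivial} for bounded $n$, we get
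\begin{equation}\label{eq:key}
\|\cE^*_n\phi\|_p\ll\big(r(n)+e^{-\delta n}\big)\|\phi\|_p,\qquad1<p<\infty,\quad n\ge1 .
\end{equation}
This contains the upper bound in (i). The lower bound follows from Proposition \ref{p:lower}, since $\vol(R_{t-c})\asymp\vol(R_t)$.

For an increasing weight $\psi>0$,
$$\Big\|\sup_{t\ge1}\psi(t)|\cE_t\phi|\Big\|_p^p\le\sum_{n\ge1}\psi(n+1)^p\|\cE_n^*\phi\|_p^p .$$
By \eqref{eq:key}, this proves (ii) after decreasing $\delta$. It also proves (iii), because $\sum_n n^{p(\beta-k)}<\infty$. \qed

\subsection{Proof of Theorem \ref{th:endpoint}}
Normalize $\|\phi\|_1=1$. By \eqref{eq:key} there is $\delta\in(0,a)$ with $\|\cE_n^*\psi\|_2\ll e^{-\delta n}\|\psi\|_2$ for all $\psi\in L^2(D)$.

(i) Split $\phi$ at the level $|\phi|=e^{\delta n}$. The lower part has $L^2$-norm at most $e^{\delta n/2}$. Using \eqref{eq:E-trivial} for the upper part, we get
$$\|\cE^*_n\phi\|_1\ll e^{-\delta n/2}+\int_{|\phi|>e^{\delta n}}|\phi|\,d\xi .$$
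For $\phi\in L\log L$ the right side is summable in $n$. So $\sum_n\cE^*_n\phi$ is integrable on $D$, which gives both assertions.

(ii) Let $N$ run over the powers of $2$, and put $\mathcal A_N\psi=N^{-1}\sum_{N\le n<2N}\cE^*_n\psi$. It suffices to prove that $\mathcal A_N\phi\to0$ almost everywhere. Split $\phi=\phi_N'+\phi_N''+\phi_N'''$ at the levels $e^{\delta N}$ and $e^{3aN}$.

The lowest part satisfies $\|\mathcal A_N\phi'_N\|_2\ll e^{-\delta N/2}$. Each value of $|\phi|$ lies in the middle range for boundedly many $N$, so $\sum_N\|\mathcal A_N\phi''_N\|_1<\infty$ by \eqref{eq:E-trivial}. Both contributions therefore tend to zero almost everywhere.

The set $D_N=\{|\phi|>e^{3aN}\}$ has measure at most $e^{-3aN}$. By \eqref{eq:trivial}, $\sum_N\|\Lambda_{2N}1_{D_N}\|_1<\infty$. These functions are integer valued, so at almost every $x$ they vanish for large $N$. For such $x$ and $N$, we have $\lambda_t\phi_N'''(x)=0$ for all $t\le2N$. Since also $|\cM_t\phi'''_N|\ll\|\phi_N'''\|_1\to0$, the proof is complete. \qed

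\subsection{Proof of Theorem \ref{th:dini}}
Taking real and imaginary parts, and then positive and negative parts, does not increase $\omega_p$. So we may assume $\phi\ge0$. Let $\phi_\eps(x)=\int_G\phi(xg)\vartheta_\eps(g)\,dm(g)$, where $\vartheta_\eps$ is a standard smooth probability density supported in $\{\|g-1\|\le\eps\}$. Enlarge $D$ to contain the supports of all $\phi_\eps$ with $\eps\le1$. Then
$$\phi_\eps\ge0,\qquad\|\phi-\phi_\eps\|_p\ll\omega_p(\phi,\eps),\qquad\|\phi_\eps\|_{C^l}\ll\eps^{-l-\dim G}\|\phi\|_1 .$$
Proposition \ref{p:upper}(ii) and \eqref{eq:main-term} give $\|\cE_n^*\phi_\eps\|_p\ll e^{-\delta'n}\|\phi_\eps\|_{C^l}$ for $p\le2$. For $p>2$ the same bound, with a smaller $\delta'$, follows from H\"older's inequality and the $L^\infty$ case of \eqref{eq:E-trivial}. Apply \eqref{eq:E-trivial} to $\phi-\phi_\eps$, and take $\eps=e^{-\delta(n+1)}$ with $\delta=\delta'/(l+\dim G+1)$. We obtain
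\begin{equation}\label{eq:jackson}
\|\cE_n^*\phi\|_p\ll\omega_p(\phi,e^{-\delta(n+1)})+e^{-\delta n}\|\phi\|_p,
\end{equation}
which implies (i). Since $\omega_p$ is monotone in $\eps$,
$$\sum_n\|\cE^*_n\phi\|_p^p\ll\|\phi\|_p^p+\int_0^1\omega_p(\phi,\eps)^p\,\frac{d\eps}\eps ,$$
which implies (ii). In case (iii), estimate \eqref{eq:jackson} gives $\sum_ne^{s\delta n/2}\|\cE^*_n\phi\|_p<\infty$. So (iii) holds after halving $\delta$. \qed

\section{Examples and counterexamples}\label{sec:examples}

In this section $P$ is the Euclidean norm and $G=\SL_d(\RR)$. The group $G$ has a spectral gap on $L^2_0(G/\Gamma)$ for every lattice $\Gamma$. Hence a tensor power of this representation is tempered, and (SG) holds for every $H$.

\subsection{The three regimes}\label{sec:ex}
Write $T=e^t$, and let $G$ act on row vectors.

\emph{Projective space.} Here $V(t)=T^{d^2-d}$ \cite[\S11.2]{GN}. The radical consists of the matrices
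$$\begin{pmatrix}\beta^{1-d}&0\\0&\beta I_{d-1}\end{pmatrix}\begin{pmatrix}1&0\\w&I_{d-1}\end{pmatrix},\qquad\beta>0,\ w\in\RR^{d-1},$$
with left Haar measure $dw\,d\beta/\beta$. Thus
$$\vol(R_t)\asymp\int_{T^{-1/(d-1)}}^T(T/\beta)^{d-1}\,\frac{d\beta}\beta\asymp T^d,\qquad r(t)\asymp e^{-d(d-2)t}.$$
Theorem \ref{th:rate}(ii) applies exactly when $d\ge3$.

\emph{Hyperplanes.} The function $V(t)$ is the same, but the two diagonal blocks are interchanged. The integrand becomes $(T\beta^{d-1})^{d-1}$. Hence $\vol(R_t)\asymp T^{d^2-d}$ and $r(t)\asymp1$.

\emph{A polynomial rate.} Let $H\subset\SL_6(\RR)$ consist of the tensor products $\ell\otimes u$, where $\ell\in\SL_2(\RR)$ and $u=\left(\begin{smallmatrix}1&0\\w&I_2\end{smallmatrix}\right)$ with $w\in\RR^2$. Balls in both factors have volume $\asymp T^2$, and $\|\ell\otimes u\|=\|\ell\|\|u\|$. So $V(t)=te^{2t}$ and $\vol(R_t)\asymp e^{2t}$. The norm of $\cE_t$ on $L^p(D)$, $1<p<\infty$, has exact order $1/t$.

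\subsection{Failure in $L^1$: proof of Theorem \ref{th:L1}}
Let $H\subset\SL_5(\RR)$ consist of the matrices
$$(\ell,x,y):=\diag\left(\ell,\ \begin{pmatrix}1&x&x^2/2-y\\0&1&x\\0&0&1\end{pmatrix}\right),\qquad\ell\in\SL_2(\RR),\ (x,y)\in\RR^2 .$$
These coordinates identify $H$ with $\SL_2(\RR)\times\RR^2$. Up to a bounded change of $t$, the ball $H_t$ is given by $\|\ell\|,\,|x|,\,|y-x^2/2|\le e^t$. Hence $V(t)=e^{4t}$ and $r(t)\asymp e^{-2t}$. For a function $F\ge0$ on $H$ or on $Y$, put
$$\beta^*F=\sup_{t\ge1}\,e^{-4t}\int_{H_t}F(h^{-1}\,\cdot\,)\,d\rho(h).$$

We construct the counterexample successively on $\RR^2$, on $H$, on $Y$ and on $X$. Let $N$ be a large integer. Constants below do not depend on $N$. Put $K=2^{4N+4}$ and $s_k=\min(k,K)^{1/4}$. For $\alpha\in[0,1)$ with binary digits $\alpha_k$, let
$$\varphi(\alpha)=\sum_{k\ge1}\alpha_k2^{-k}s_k .$$
Let $g$ be $2^K$ times the indicator function of the set $\{(\alpha,\zeta):\ 0\le\alpha<1,\ 0\le\zeta-\varphi(\alpha)\le2^{-K}\}$. It is a probability density on $\RR^2$. The density of $\zeta-s\alpha$ is
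$$\mathcal Rg(s,v)=\int g(\alpha,v+s\alpha)\,d\alpha .$$

\begin{lem}\label{l:perron}
For a small absolute constant $c>0$, the set $\mathcal G=\{(s,v):\ 1\le s\le2^N,\ \mathcal Rg(s,v)\ge cs^3\}$ satisfies $\iint_{\mathcal G}s^2\,ds\,dv\gg N$.
\end{lem}

\begin{proof}
Let $1\le s\le2^N$ and $j=\lfloor s^4\rfloor\le K/16$. For $k>j$ we have $0\le s_k-s\le(k-j)j^{-3/4}$. Once the first $j$ digits of $\alpha$ are fixed, $\zeta-s\alpha$ therefore lies in an interval of length $O(2^{-j}j^{-3/4}+2^{-K})$. Summing over these digits gives
\begin{equation}\label{eq:support}
|\{v:\ \mathcal Rg(s,v)>0\}|\ll s^{-3}.
\end{equation}

Let $I=[2^n,2^{n+1}]$, where $N/2\le n<N$. Let $(\alpha,\zeta)$ and $(\alpha',\zeta')$ be independent points with density $g$. A change of variables gives
\begin{equation}\label{eq:energy}
\int_I\int_\RR(\mathcal Rg)^2\,dv\,ds=\mathbb E\Big[\frac1{|\alpha-\alpha'|};\ \frac{\zeta-\zeta'}{\alpha-\alpha'}\in I\Big].
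\end{equation}
Let $k$ be the first binary place at which $\alpha$ and $\alpha'$ differ. For given $k$ and $\theta>0$, the pairs with $|\alpha-\alpha'|\le\theta2^{-k}$ contribute at most
$$2^k\iint_{t_1,t_2\ge0,\ t_1+t_2\le\theta2^{-k}}\frac{dt_1\,dt_2}{t_1+t_2}=\theta .$$
Taking $\theta=2$, we see that the range $k\le2^{4n+8}$ contributes $O(2^{4n})$.

If $2^{4n+8}<k\le K$, then $I\subset[0,s_k/2]$, while
$$|\zeta-\zeta'-s_k(\alpha-\alpha')|\ll2^{-k}k^{-3/4}+2^{-K}.$$
So the slope can lie in $I$ only if $|\alpha-\alpha'|\ll2^{-k}(k^{-1}+2^{k-K})$. This range contributes $O(\log K)=O(N)$.

Finally, let $g_i$ be the pieces of $g$ over the dyadic intervals of length $2^{-K}$. The range $k>K$ contributes $\sum_i\int_I\int(\mathcal Rg_i)^2$. This is at most $|I|$, since $\mathcal Rg_i\le1$.

Thus \eqref{eq:energy} is $O(2^{4n})$. The integral of $\mathcal Rg$ over $I\times\RR$ is $2^n$. By \eqref{eq:support}, at least half of it comes from $\mathcal G$ if $c$ is small. The Cauchy--Schwarz inequality gives $|\mathcal G\cap(I\times\RR)|\gg2^{-2n}$. Summing over $n$ proves the lemma.
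\end{proof}

\begin{lem}\label{l:onH}
There are a compactly supported Borel function $f\ge0$ on $H$ and a bounded Borel set $E\subset H$ of positive measure such that
$$f\le\exp\exp(CN),\qquad\|f\|_1\ll\rho(E)/N,\qquad\beta^*f\ge1\ \text{ on }E.$$
The last inequality is attained at a radius $t(h_0)$ depending measurably on $h_0\in E$.
\end{lem}

\begin{proof}
Put $A=4^K$. Define $\tilde g$ in the same way as $g$, but with the condition $|\zeta-\varphi(\alpha)|\le2^{1-K}$. Let $O$ be a fixed compact symmetric neighbourhood of the identity in $\SL_2(\RR)$. Set
\begin{gather*}
f(\ell,x,y)=C_0A^5\,1_O(\ell)\,\tilde g(x/A,\,y/A^3),\\
E=\{(\ell,\ A^2s,\ A^4s^2/2+A^3v):\ (s,v)\in\mathcal G,\ \|\ell\|\le A^2s\}.
\end{gather*}
The bound on $\sup f$ is clear, and $\|f\|_1\asymp A^9$. By Lemma \ref{l:perron},
$$\rho(E)\asymp A^5\iint_{\mathcal G}(A^2s)^2\,ds\,dv\gg A^9N.$$

Let $h_0\in E$ have parameters $\ell,s,v$. Consider the elements $h=(\ell',x,x^2/2+z)$ with
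$$\ell'\in\ell O,\qquad x=A^2s-A\alpha\quad(0\le\alpha<1),\qquad|z|\le A^2s .$$
They lie in $H_t$, where $e^t=CA^2s$. We have
$$h^{-1}h_0=\big(\ell'^{-1}\ell,\ A\alpha,\ A^3(v+s\alpha)-A^2\alpha^2/2-z\big).$$
Since $|A^2\alpha^2/2+z|/A^3\le2s/A\le2^{-K}$, it follows that $f(h^{-1}h_0)\ge C_0A^5g(\alpha,v+s\alpha)$. Hence
$$\int_{H_t}f(h^{-1}h_0)\,d\rho(h)\gg C_0A^5\cdot A\cdot A^2s\cdot\mathcal Rg(s,v)\gg C_0A^8s^4\gg C_0e^{4t}.$$
It remains to take $C_0$ to be a large constant.
\end{proof}

Fix a compact set $\Omega_0\subset G$ whose image $B\subset Y$ satisfies $\mu(Y\setminus B)\le1/6$.

\begin{lem}\label{l:onY}
There is $F_N\ge0$ on $Y$ such that
$$F_N\le\exp\exp(CN),\qquad\|F_N\|_1\ll1/N,\qquad\mu\{y\in B:\ \beta^*(1_BF_N)(y)\ge\tfrac12\}\ge\tfrac1{10}.$$
\end{lem}

\begin{proof}
We place thickened copies of $f$ at random. Let $\Sigma$ be a small disc through the identity, transverse to $H$, which maps injectively to $X$. On $H\Sigma$, the measure $m$ is the product of $\rho$ and a measure on $\Sigma$. Put $\tilde f(h\sigma)=f(h)$ for $h\in H$ and $\sigma\in\Sigma$, and $\tilde f=0$ elsewhere. Let $\Pi$ be a Poisson process on $Y$ with intensity $\mu/m(E\Sigma)$, and put
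$$F(y)=\sup\{\tilde f(u):\ u\in G,\ u^{-1}y\in\Pi\},$$
with $F=0$ if $\Pi$ is empty. Then $F\le\sup f$, and $\mathbb E\|F\|_1\le\|f\|_1/\rho(E)\ll1/N$.

For $y\in Y$, let $E_y$ be the set of $h_0\in E$ for which at least half of $\int_{H_{t(h_0)}}f(h^{-1}h_0)\,d\rho(h)$ comes from elements $h$ with $h^{-1}y\in B$. By invariance of $\mu$ and Markov's inequality, $\mu\{y:\ h_0\notin E_y\}\le1/3$ for every $h_0\in E$. Therefore
\begin{equation}\label{eq:Ey}
\int_B\rho(E_y)\,d\mu(y)\ge\tfrac12\rho(E).
\end{equation}
Suppose that $(h_0\sigma)^{-1}y\in\Pi$ for some $h_0\in E_y$ and $\sigma\in\Sigma$. Then $F(h^{-1}y)\ge f(h^{-1}h_0)$ for all $h\in H$, and so $\beta^*(1_BF)(y)\ge1/2$.

For $\gamma\ne1$, the set $\{u\in G:\ u\gamma u^{-1}\in H\}$ is a proper subvariety, because $\SL_5(\RR)$ is simple as an abstract group. Hence almost every $y$ has trivial stabilizer in $H$. Its stabilizer in $G$ is discrete, and $E$ is bounded. So for such $y$ the map $u\mapsto u^{-1}y$ is injective on $E\Sigma$ once $\Sigma$ is small enough. In that case $\Pi$ meets $(E_y\Sigma)^{-1}y$ with probability
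$$1-e^{-\rho(E_y)/\rho(E)}\ge\frac{\rho(E_y)}{2\rho(E)}.$$
By \eqref{eq:Ey}, for small $\Sigma$ the set $\{y\in B:\ \beta^*(1_BF)(y)\ge1/2\}$ has expected measure at least $1/5$. Its measure is therefore at least $1/10$ with probability at least $1/10$. By Markov's inequality, one such realization also has $\|F\|_1\ll1/N$.
\end{proof}

We now finish the proof of Theorem \ref{th:L1}. We may replace $\Phi(u)$ by $\Phi(u)+u$. Put $L_N=\exp\exp(CN)$. For fixed $j$, convexity and the growth condition on $\Phi$ give
$$\int\Phi(jF_N)\,d\mu\le\frac{\Phi(jL_N)}{L_N}\|F_N\|_1\longrightarrow0\qquad(N\to\infty).$$
Choose $N_j$ so that this integral is at most $2^{-j}$, and let $F=\sup_jjF_{N_j}$. Then $\int\Phi(F)\,d\mu<\infty$. The points that lie in infinitely many of the sets from Lemma \ref{l:onY} form a subset of $B$ of measure at least $1/10$, and $\beta^*(1_BF)=\infty$ there.

Apply Lemma \ref{l:transfer} with a compact domain $D\supset\mathsf p(\Omega_0)$. The function $\phi=F^\flat$ satisfies $\int\Phi(\phi)\,d\xi<\infty$, and $\sup_{t\ge1}\lambda_t\phi=\infty$ on a set of positive measure. Since $\phi$ is finite almost everywhere, $\limsup_{t\to\infty}\lambda_t\phi=\infty$ on a set of positive measure. The set where this happens is $\Gamma$-invariant, because $\gamma\Gamma_t\subset\Gamma_{t+c(\gamma)}$. By Moore's ergodicity theorem, it has full measure. \qed

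\subsection{The projective line: proof of Theorem \ref{th:dini-sharp}}
We use the metric $\dist([x],[v])=|x\wedge v|/(|x||v|)$ on $X$. Put
$$Q_k=\exp(2^k),\qquad w_k=w(Q_k^{-4}),\qquad\eps_k=w_k-w_{k+1}.$$
Divergence of the Dini integral gives $\sum_k2^kw_k=\infty$. Since $w_k=\sum_{j\ge k}\eps_j$, we also have $\sum_k2^k\eps_k=\infty$.

Let $A_k$ be the union of the open balls of radius $\eps_kQ_k^{-2}$ about the points $[v]$, where $v\in\ZZ^2$ and $0<|v|\le Q_k$. It consists of $O(Q_k^2)$ intervals and has measure $O(\eps_k)$. Put $A=\bigcup_{k\ge k_0}A_k$, with $k_0$ so large that $\nu_x(A)\le\frac14\nu_x(X)$ for all $x$. If $\|g-1\|\le\eps$, then
$$\xi(Ag^{-1}\triangle A)\ll\sum_{Q_k^4<1/\eps}\eps Q_k^2+\sum_{Q_k^4\ge1/\eps}\eps_k\ll\sqrt\eps+w(\eps)\ll w(\eps).$$
This is the required bound for $\omega_p(1_A,\eps)^p$.

Next we show that few elements of a ball fail to expand a given unit vector $x$. The set $\{g\in G:\ \|g\|\le2T,\ |xg|\le2\sigma T\}$ has Haar measure $O(\sigma T^2)$. Indeed, after a rotation we may take $x=(1,0)$. Integrating out the second row then bounds the measure by a constant times $\int_{|y|\le2\sigma T}T|y|^{-1}\,dy$. Thicken lattice points on the right by a small fixed neighbourhood of the identity, and recall that $|\Gamma_{\log T}|\asymp T^2$. We find $\sigma>0$ such that, for all large $T$ and all unit vectors $x$,
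\begin{equation}\label{eq:expand}
|\{\gamma\in\Gamma_{\log T}:\ |x\gamma|<\sigma T\}|\le\tfrac13|\Gamma_{\log T}|.
\end{equation}

The function $\psi(q)=\max\{\eps_k:\ Q_k\ge q^2\}$ is positive and nonincreasing, and $\sum_q\psi(q)/q=\infty$ because $\sum_k2^k\eps_k=\infty$. By Khinchin's theorem, for almost every unit vector $x$ there are infinitely many $v\in\ZZ^2$ for which
$$\dist([x],[v])<\sigma^2\eps_k|v|^{-2}\quad\text{for some $k$ with }Q_k\ge|v|^2 .$$
For such $v$ and $k$, put $T=Q_k/|v|$. Both $T$ and $k$ tend to infinity with $|v|$. By \eqref{eq:expand}, at least a third of the elements $\gamma\in\Gamma_{\log T}$ satisfy both $|x\gamma|\ge\sigma T$ and $|v\gamma|\ge\sigma T|v|$. For these elements, $|v\gamma|\le Q_k$ and
$$\dist([x\gamma],[v\gamma])=\frac{|x\wedge v|}{|x\gamma||v\gamma|}<\frac{\eps_k}{T^2|v|^2}=\frac{\eps_k}{Q_k^2},$$
so $[x\gamma]\in A$.

By Theorem \ref{th:dini}(i), $\lambda_t1\to\nu_x(X)$. Hence $\limsup_{t\to\infty}\lambda_t1_A(x)\ge\frac13\nu_x(X)$ almost everywhere. The same theorem shows that $\lambda_t1_A(x)$ converges in $L^1$, and thus almost everywhere along a subsequence, to $\nu_x(A)\le\frac14\nu_x(X)$. Therefore $\lambda_t1_A(x)$ diverges for almost every $x$. \qed

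\end{document}
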